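\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathscr{A}}}
\def\B{{\mathscr{B}}}
\def\LL{{\mathscr{L}}}
\def\OO{{\mathcal{O}}}
\newcommand\Nm{\operatorname{N}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\mult{\operatorname{mult}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{problem}[equation]{Problem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{A crystallographic restriction for free extensions of multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

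\subjclass[2020]{Primary 52C35, 32S22, 14N20; Secondary 11B30, 20F55}

\keywords{Free arrangement, free multiarrangement, universal derivation, Shi arrangement, Catalan arrangement}

\begin{abstract}
Universal derivations produce free multiarrangements. For Weyl groups, Yoshinaga's theorem turns these into the free Shi and Catalan arrangements. We show that this second step is possible only over the rationals. If a complex multiarrangement with a large and balanced multiplicity is the Ziegler restriction of a free arrangement, then its underlying arrangement is defined over $\Q$ and belongs to a finite list. It follows that an irreducible complex reflection group has free deformations of arbitrarily large constant multiplicity if and only if it is a Weyl group. For $H_3$ and $H_4$ we show that there is no free deformation of any constant multiplicity greater than one.
\end{abstract}

\maketitle

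\section{Introduction}

One of the most effective ways of proving that an arrangement is free has two steps. One first shows that its Ziegler restriction to a hyperplane is a free multiarrangement, and then lifts the freeness by Yoshinaga's criterion. In this way Yoshinaga \cite{Y04} proved the conjecture of Edelman and Reiner \cite{ER}: the cones over the extended Shi and Catalan arrangements of a Weyl group are free.

The first step has nothing to do with Weyl groups. Terao \cite{T02} showed that a constant multiplicity on any Coxeter arrangement is free, and Yoshinaga \cite{Y02} explained this by means of the vector fields now called universal derivations. These were extended to well-generated complex reflection groups in \cite{ARSY}. Abe, Maehara, R\"ohrle and Wiesner \cite{AMRW} recently characterized them for arbitrary multiarrangements and found some on a non-reflection arrangement. So there are many free multiarrangements that look just like those behind the Shi and Catalan arrangements. In this paper we ask which of them admit the second step.

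Throughout, $\A$ is an essential central arrangement in $V=\C^\ell$, and $\alpha_H$ is a linear form defining $H\in\A$. For a multiplicity $m:\A\to\Z_{>0}$ and a flat $X$, we write $\A_X=\{H\in\A\mid X\subset H\}$, $|m|=\sum_{H\in\A}m(H)$ and $|m_X|=\sum_{H\in\A_X}m(H)$.

\begin{defn}\label{def:extension}
Choose a set $A_H\subset\C$ with $m(H)$ elements for each $H\in\A$. The arrangement in $V\times\C$ defined by
$$z\prod_{H\in\A}\ \prod_{a\in A_H}(\alpha_H-az)$$
is called an \emph{extension} of $(\A,m)$. We say that $(\A,m)$ is \emph{extendable} if it has a free extension.
\end{defn}

The extensions of $(\A,m)$ are the arrangements whose Ziegler restriction to $z=0$ is $(\A,m)$. An extendable multiarrangement is free \cite{Z}. The converse problem was studied by Yoshinaga \cite{Y10}, and for type $B_2$ by Hoge, Maehara and Wiesner \cite{HMW}.

\begin{defn}\label{def:balanced}
Let $\varepsilon>0$. A multiplicity $m$ is \emph{$\varepsilon$-balanced} if $m(H)\ge\varepsilon|m|$ for all $H\in\A$, and $m(H)\le(\frac12-\varepsilon)|m_X|$ for every flat $X$ of rank two with $|\A_X|\ge3$ and every $H\in\A_X$.
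\end{defn}

For instance, every constant multiplicity is $\varepsilon$-balanced with $\varepsilon=\min(1/6,1/|\A|)$. Our main result holds in every rank and assumes no symmetry.

\begin{theorem}\label{thm:main}
For every $r\ge1$ and $\varepsilon>0$ there is an integer $N$ with the following property. Suppose that $|\A|=r$, that $m$ is $\varepsilon$-balanced with $|m|\ge N$, and that $(\A,m)$ is extendable. Then $\A$ is defined over $\Q$. More precisely, in suitable coordinates each hyperplane of $\A$ has an equation with integer coefficients of absolute value at most $N$.
\end{theorem}

In particular only finitely many arrangements occur for given $r$ and $\varepsilon$. The statement is already strong in rank two, where every multiarrangement is free: a single irrational cross-ratio prevents all large $\varepsilon$-balanced multiplicities from being extendable.

Our second result is a converse to Yoshinaga's theorem. We write $(\A,k)$ for $\A$ with constant multiplicity $k$.

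\begin{theorem}\label{thm:reflection}
Let $W$ be an irreducible finite complex reflection group of rank at least two, with reflection arrangement $\A(W)$. The following are equivalent:
\begin{itemize}
\item[(1)] $W$ is a Weyl group;
\item[(2)] $(\A(W),k)$ is extendable for every $k\ge1$;
\item[(3)] $(\A(W),k)$ is extendable for infinitely many $k$.
\end{itemize}
\end{theorem}

Analogues of the Shi and Catalan arrangements for non-crystallographic Coxeter groups have long been sought; see \cite{Ar} and \cite{CK}. Theorem \ref{thm:reflection} shows that there is no infinite series of free ones, wherever the parallel hyperplanes are placed. In rank at least three there is not even one.

\begin{theorem}\label{thm:H}
If $W$ is of type $H_3$ or $H_4$ and $k\ge2$, then $(\A(W),k)$ is not extendable.
\end{theorem}

The next example shows that neither the size condition nor the balance condition in Theorem \ref{thm:main} can be dropped.

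\begin{example}
The ten lines joining the vertices of a regular pentagon have five directions, and their cone is free with exponents $(1,5,5)$. So $(\A(I_2(5)),2)$ is extendable.

Next, let $s\ge3$, and let $A\subset\C$ be a finite set which contains $0$ and is stable under the $s$-th roots of unity. The lines $x=a$ and $y=a$ for $a\in A$, together with the lines $x^s=y^s$, have a supersolvable cone. So the multiarrangement $x^{|A|}y^{|A|}(x^s-y^s)$ is extendable for arbitrarily large $|A|$, although it is not defined over $\Q$.
\end{example}

The proof of Theorem \ref{thm:main} starts from Abe's bound on the exponents of a $2$-multiarrangement, whose equality case governs universal derivations in rank two \cite[Thm.~1.3]{AMRW}. This bound makes a free extension an almost extremal configuration of lines. Additive combinatorics then places the sets $A_H$ densely in a box in the ring of integers of a number field $K$. The key step is to apply Abe's bound again, to each congruence class of lines modulo an ideal. This shows that the sets $A_H$ are equidistributed, with bounded variance, modulo a great many ideals. That is possible for intervals in $\Z$, but not when $K\ne\Q$.

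Two ingredients adapt ideas from elsewhere. Lemma \ref{lem:model} is a Freiman-type theorem for dilates, of the kind proved by Krachun and Petrov \cite{KP} and by Conlon and Lim \cite{CL}. Lemma \ref{lem:roth} follows the multiscale idea of Roth \cite{Ro}; a related special property of $\Q$ was found by Fr\k{a}czyk and Szumowicz \cite{FS}. We prove both lemmas in full. The argument uses compactness, so it gives no value for $N$, and it does not decide which rational arrangements occur.

Section \ref{sect:prelim} collects the tools. Theorems \ref{thm:main} and \ref{thm:reflection} are proved in Section \ref{sect:proofs}, and Theorem \ref{thm:H} in Section \ref{sect:H}. Section \ref{sect:problems} states two problems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Lines in the plane}
For a finite set $\LL$ of affine lines in $\C^2$, let $\mult(p)$ be the number of lines through a point $p$. Put
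\begin{equation}\label{eq:b}
b(\LL)=\sum_{p}(\mult(p)-1)=\sum_{\{H,H'\}}\frac{2}{\mult(H\cap H')},
\end{equation}
where the sums run over intersection points and over pairs of non-parallel lines. The characteristic polynomial of $\LL$ is $t^2-|\LL|t+b(\LL)$. We call $\LL$ \emph{free} if its cone is free. In that case the polynomial has real roots by Terao's factorization theorem \cite{OT}, so
\begin{equation}\label{eq:free}
b(\LL)\le|\LL|^2/4.
\end{equation}
Localizations of free arrangements are free \cite{OT}. Hence, for a free extension of $(\A,m)$ and a flat $X$ of rank two, the lines $\alpha_H=a$ with $H\in\A_X$ and $a\in A_H$ form a free arrangement in $V/X$.

\begin{theorem}\label{thm:YA}
Suppose that $\LL$ has $f_i>0$ lines in the $i$-th of $r\ge3$ directions. Let $(d_1,d_2)$ be the exponents of the corresponding $2$-multiarrangement, so that $d_1+d_2=|\LL|$.
\begin{itemize}
\item[(1)] {\rm(Yoshinaga \cite{Y05})} $b(\LL)\ge d_1d_2$.
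\item[(2)] {\rm(Abe \cite{A13})} If $f_i<|\LL|/2$ for all $i$, then $|d_1-d_2|\le r-2$.
\end{itemize}
\end{theorem}

For $f\in\R_{\ge0}^r$ let $|f|=\sum f_i$, and put $t_+=\max(t,0)$.

\begin{lemma}\label{lem:lower}
If $\LL$ consists of $f_i\ge0$ lines in the $i$-th of $r$ directions, then
$$4b(\LL)\ge|f|^2-(2\max_i f_i-|f|)_+^2-r^2.$$
\end{lemma}
\begin{proof}
If $f_1\ge|f|/2$, say, then the points on the lines of the first direction already give $b(\LL)\ge f_1(|f|-f_1)$. Otherwise apply Theorem \ref{thm:YA}.
\end{proof}

We shall add up this inequality over many subarrangements. For this purpose we separate off a quadratic form without square terms.

\begin{lemma}\label{lem:polygon}
Let $w\in(0,\frac12)^r$ with $|w|=1$. There are a form $q(f)=\sum_{i<j}c_{ij}f_if_j$ with $q(w)=1/4$ and a continuous function $E\ge0$ on $\R^r_{\ge0}$, homogeneous of degree two, with the following properties.
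\begin{itemize}
\item[(1)] In the situation of Lemma \ref{lem:lower}, $4b(\LL)\ge4q(f)+E(f)-r^2$.
\item[(2)] If $E(f)=0$ and $f$ has at least two non-zero coordinates, then $f\in\R w$.
\item[(3)] Given $c,C>0$, there is $c'>0$ such that, for every $T>0$ and every $f\in[0,CT]^r$ with two coordinates at least $cT$,
$$E(f)\ge c'\max_{i,j}(f_i/w_i-f_j/w_j)^2.$$
\end{itemize}
\end{lemma}
\begin{proof}
We first find unit vectors $x_1,\dots,x_r$ in a Euclidean space whose only linear relation, up to a scalar, is $\sum w_ix_i=0$. There is a non-degenerate plane polygon with side lengths $w_i$; let $y_i$ be the directions of its sides. If $y_i$ and $y_j$ are not parallel, reflect both in the line spanned by $w_iy_i+w_jy_j$. This gives another closed polygon, and a relation $\sum u_ly_l=0$ holds for both polygons only if $u_i/w_i=u_j/w_j$. The graph of non-parallel pairs is connected. So we may take for $x_i$ the normalized direct sum of the $i$-th directions of all these polygons. Since $r\ge3$, no two of the $x_i$ are parallel.

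Now put
$$4q(f)=|f|^2-\Big\|\sum f_ix_i\Big\|^2,\qquad E(f)=\Big\|\sum f_ix_i\Big\|^2-(2\max_i f_i-|f|)_+^2.$$
Then (1) is Lemma \ref{lem:lower}. The triangle inequality and its equality case give $E\ge0$ and (2). For (3) we may take $T=1$. Near the line $\R w$ we have $E(f)=\|\sum f_ix_i\|^2$, which is comparable to the squared distance from that line. On the rest of the given compact set $E$ is bounded away from zero by (2).
\end{proof}

\subsection{Additive combinatorics}
A \emph{progression} of rank $\rho$ is a set of the form $x+\{\sum_{i=1}^\rho s_ie_i\}$, where each $s_i$ runs over an interval of integers. Its \emph{volume} is the number of tuples $(s_i)$, and it is \emph{proper} if the sums are distinct. We use the following standard facts \cite[Ch.~2, Thm.~3.40, Ch.~5]{TV}.

\begin{theorem}\label{thm:additive}
Let all sets below be finite subsets of a torsion-free abelian group. For every $C\ge1$ there is $C'$ such that the following hold.
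\begin{itemize}
\item[(1)] {\rm(Ruzsa)} If $|X+Y|\le C|Y|$, then $X$ is covered by at most $C$ translates of $Y-Y$.
\item[(2)] {\rm(Balog--Szemer\'edi--Gowers)} Suppose that $|X|,|Y|,|Z|\le Cn$ and that $x+y=z$ has at least $n^2/C$ solutions in $X\times Y\times Z$. Then $X$ has at least $n/C'$ elements in a translate of a symmetric set $P\ni0$ such that $|P|\le C'n$ and $P+P$ is covered by $C'$ translates of $P$.
\item[(3)] {\rm(Freiman)} If $|P+P|\le C|P|$, then $P$ lies in a progression of rank at most $C'$ and volume at most $C'|P|$.
\item[(4)] An improper progression of rank $\rho\le C$ and volume $v$ lies in a progression of rank less than $\rho$ and volume at most $C'v$.
\end{itemize}
\end{theorem}

We shall argue with a sequence of counterexamples. We fix a non-principal ultrafilter on the set of indices and omit the index from the notation. Every assertion is meant to hold for a set of indices belonging to the ultrafilter, and limits and the symbols $O$, $o$, $\asymp$ are taken along it. An object is \emph{fixed} if it does not depend on the index. Thus an object with only finitely many possible values is fixed. The letter $n$ denotes a parameter tending to infinity.

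We write $X\prec Y$ if $X$ is covered by $O(1)$ translates of $Y$, and $X\sim Y$ if $X\prec Y\prec X$. An \emph{approximate group} is a finite symmetric set $P\ni0$ with $P+P\prec P$. A \emph{scale} is an approximate group $P\subset\C$ with $|P|\asymp n$.

\begin{lemma}\label{lem:scales}
\leavevmode
\begin{itemize}
\item[(1)] Let $P,P'$ be approximate groups with $|P|\asymp|P'|$. If $P$ meets a translate of $P'$ in $\asymp|P|$ points, and in particular if $P\prec P'$, then $P\sim P'$.
\item[(2)] Let $P,P'$ be scales, $X\prec P$ and $Y\prec P'$. If some number has $\asymp n$ representations $x+y$, then $P\sim P'$ and $X+Y\prec P$.
\item[(3)] If moreover $Z\prec P''$ for a scale $P''$, and $x+y=z$ has $\asymp n^2$ solutions, then $P\sim P'\sim P''$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I$ be the intersection in (1). Then $|P+I|=O(|I|)$, so $P\prec I-I\subset P'+P'\prec P'$ by Theorem \ref{thm:additive}(1). The converse follows by symmetry. Part (2) follows from (1) by the pigeonhole principle. For (3), apply (2) to $x+y=z$ and to $z-x=y$.
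\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:reflection}}\label{sect:proofs}

Most of the work takes place in the plane. Let $r\ge3$ be fixed, and let $\alpha_1,\dots,\alpha_r$ be pairwise independent linear forms on $\C^2$, which may vary with the index. Let $\LL$ consist of the lines $\alpha_i=a$ with $a\in A_i$. Until Section \ref{sect:conclusion} we assume that
$$\LL\text{ is free},\qquad|\LL|=n,\qquad\lim|A_i|/n=w_i\in(0,\tfrac12).$$
We take $q$ and $E$ from Lemma \ref{lem:polygon} for this $w$.

\subsection{Each direction has a single scale}

\begin{proposition}\label{prop:scale}
There are scales $P_1,\dots,P_r$ such that:
\begin{itemize}
\item[(1)] after the removal of $o(n)$ elements, $A_i\prec P_i$;
\item[(2)] if $\alpha_l=\mu\alpha_i+\nu\alpha_j$ with $i,j,l$ distinct, then $\mu P_i\sim\nu P_j\sim P_l$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: every line has many multiple points.} Let $H\in\LL$ have direction $i$. The number of intersection points on $H$ is $b(\LL)-b(\LL\setminus\{H\})$. By \eqref{eq:free} and Lemma \ref{lem:lower} it is at most $n/2+r^2$. But $H$ meets $n-|A_i|$ lines, and $w_i<\frac12$. Hence there is a fixed $c_1>0$ such that every line has at least $c_1n$ points of multiplicity at least three.

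\emph{Step 2: covering by scales.} Put $\eta=c_1/(2r)$, and let $X\subset A_i$ have at least $\eta n$ elements. By Step 1 there are $j,l$ such that at least $\eta c_1n^2/r^2$ points lie on a line from each of $X$, $A_j$ and $A_l$. These points are the solutions of one three-term linear equation. By Theorem \ref{thm:additive}(2), $X$ has a subset of size at least $c_2n$ which lies in a translate of a scale, with constants independent of $X$. Remove such subsets until fewer than $\eta n$ elements are left in each $A_i$. This takes $O(1)$ steps.

On a leftover line, at least $c_1n/2$ of the multiple points lie on no other leftover line. So its parameter has at least $c_3n$ representations $\mu x+\nu y$, with $x\in X'$ and $y\in Y'$, for some pair of removed sets $X',Y'$. Here $c_3>0$ is fixed. By Lemma \ref{lem:scales}(2), $\mu X'+\nu Y'$ is then covered by $O(1)$ translates of a scale.

Thus each $A_i$ is a disjoint union of $O(1)$ parts, each covered by $O(1)$ translates of a scale. Merge the parts of $A_i$ with equivalent scales, and discard those of size $o(n)$. We call the remaining parts \emph{atoms}. Discarding changes $b(\LL)$ by $o(n^2)$.

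\emph{Step 3: blocks.} Take two atoms in directions $i\ne j$, with scales $P$ and $P'$, and put
$$\Gamma=\{p\in\C^2\mid\alpha_i(p)\in P,\ \alpha_j(p)\in P'\}.$$
This is an approximate group of size $\asymp n^2$. The \emph{block} of the two atoms consists of all atoms, say of direction $l$ and scale $P''$, with $\alpha_l(\Gamma)\prec P''$. By Lemma \ref{lem:scales}(1), a block has at most one atom in each direction. By the same lemma, any two of its atoms define an approximate group equivalent to $\Gamma$, and hence the same block. So every pair of atoms in different directions lies in exactly one block.

By Lemma \ref{lem:scales}(3), three atoms which do not lie in a common block have only $o(n^2)$ common points. Let $\LL_B$ be the set of lines in the atoms of a block $B$, and let $f_B\in\Z_{\ge0}^r$ count them by direction. Then \eqref{eq:b} gives
$$b(\LL)=\sum_Bb(\LL_B)+o(n^2).$$
Since $q$ has no square terms, $\sum_Bq(f_B)=q(nw)+o(n^2)=n^2/4+o(n^2)$. Now \eqref{eq:free} and Lemma \ref{lem:polygon}(1) give $E(f_B)=o(n^2)$ for every $B$. A block has at least two atoms, so $\lim f_B/n$ is a positive multiple of $w$ by Lemma \ref{lem:polygon}(2). Hence every block has an atom in every direction.

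Let $\alpha_l=\mu\alpha_i+\nu\alpha_j$, and let $P,P'$ be the scales of any two atoms in directions $i,j$. We have shown that $\mu P+\nu P'\prec P''$ for the scale $P''$ of some atom in direction $l$. So $\mu P\sim\nu P'\sim P''$. In particular all atoms in direction $i$ have equivalent scales, so there is only one. This proves (1) and (2).
\end{proof}

For a scale $P$ let $F(P)$ be the set of all $\lambda$, possibly varying with the index, such that $\lambda P\prec P$. It is closed under sums and products, and by Lemma \ref{lem:scales}(1) under inverses. So it is a field containing $\Q$. Our aim is the following statement.

\begin{proposition}\label{prop:rational}
For the scales of Proposition \ref{prop:scale}, $F(P_i)=\Q$. That is, $\lambda P_i\prec P_i$ only if $\lambda$ is a fixed rational number.
\end{proposition}

\subsection{A model in a ring of integers}
For a number field $K$ of degree $d$, let $\OO$ be its ring of integers, $K_\R=K\otimes\R$, and $\Nm$ the norm. Let $B(L)\subset K_\R$ be the set of elements of absolute value at most $L$ at every archimedean place.

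\begin{lemma}\label{lem:model}
Let $P$ be a scale. Every element of $F(P)$ is a fixed algebraic number. Moreover, let $K\subset F(P)$ be a number field of degree $d$, and let $X\prec P$. Then there are $L$ with $L^d\asymp n$ and an injection $\iota:X\to\OO\cap B(L)$ such that, for all fixed $\gamma_1,\gamma_2,\gamma_3\in K$ and all $x_1,x_2,x_3\in X$,
$$\sum\gamma_ix_i=0\quad\Longrightarrow\quad\sum\gamma_i\,\iota(x_i)=0.$$
\end{lemma}
\begin{proof}
By Freiman's theorem, $P\prec\Pi$ for a progression
$$\Pi=\Big\{\sum_{i=1}^\rho s_ie_i\ \Big|\ s_i\in\Z,\ |s_i|\le L_i\Big\}$$
of fixed rank and volume $\asymp n$. Choose $\rho$ minimal and $L_1\ge\dots\ge L_\rho$. Then $\Pi\sim P$, and every $L_i$ tends to infinity. Give $\Q^\rho$ the norm $\|s\|=\max|s_i|/L_i$. Let $\Omega$ be the set of all $\sum s_ie_i$ such that $s\in\Q^\rho$ has bounded denominators and bounded norm. By minimality and Theorem \ref{thm:additive}(4), the coordinate vector $s$ of an element of $\Omega$ is unique.

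Let $0\ne\lambda\in F(P)$, so that $\lambda\Pi$ is covered by a fixed number $t$ of translates of $\Pi$. Fix $i$. Two of $0,\lambda e_i,\dots,t\lambda e_i$ lie in the same translate. So $y=u\lambda e_i\in\Pi+\Pi$ for some $1\le u\le t$. Its coordinate vector $a$ satisfies $0<\|a\|\le2$.

We claim that $\|a\|=O(1/L_i)$. Otherwise $s_0=\lceil3/\|a\|\rceil$ is $o(L_i)$, and $3\le\|s_0a\|\le5$. Then $0,s_0y,\dots,ts_0y$ lie in $\lambda\Pi$, so $u's_0y\in\Pi+\Pi$ for some $1\le u'\le t$. This element has a coordinate vector of norm at most $2$, and also the coordinate vector $u's_0a$, of norm between $3$ and $5t$. This contradiction proves the claim.

So multiplication by $\lambda$ preserves $\Omega$, and is given by a rational matrix $M$ with bounded denominators and bounded operator norm. The characteristic polynomial of $M$ is therefore fixed, and $\lambda$ is one of its roots. This proves the first assertion.

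Now let $\lambda$ be a primitive element of $K$. By uniqueness of coordinates, its minimal polynomial annihilates $M$. So $\Q^\rho$ is a $K$-vector space, and each fixed element of $K$ acts with bounded denominators and bounded norm. Choose a $K$-basis $v_1,\dots,v_{\rho/d}$, letting $v_j$ be the first standard basis vector outside the $K$-span of its predecessors. Put $L'_j=1/\|v_j\|$. The position of $v_j$ is at most $(j-1)d+1$, so $\prod_j(L'_j)^d\ge\prod_iL_i$.

Let $\omega_1,\dots,\omega_d$ be a $\Z$-basis of $\OO$, and let $\delta$ be the determinant of the vectors $\omega_av_j$. The vectors $L'_j\omega_av_j$ have bounded norm, so $|\delta|\prod_j(L'_j)^d=O(\prod_iL_i)$. Also $\delta$ is non-zero and has bounded denominator. Hence $\delta$ is fixed, and $\prod_j(L'_j)^d\asymp n$. By Cramer's rule, a vector with bounded denominators and bounded norm has the form $\sum\xi_jv_j$, where $\xi_j\in K\cap B(O(L'_j))$ has bounded denominator.

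Finally, $X\subset F+\Pi$ with $|F|=O(1)$. Choose elements $z_1,\dots,z_h\in F$ whose classes form a basis of the $K$-span of $F$ modulo $\Omega$. Each $x\in X$ then has unique $K$-linear coordinates in $\Omega\oplus\bigoplus Kz_j$. After multiplication by a fixed integer, they form a tuple $(\xi_j)\in\OO^{\rho/d+h}$ with $\xi_j\in B(CL'_j)$. Here $C$ is fixed, and $L'_j=1$ for the last $h$ indices. Put
$$\iota(x)=\sum_ju_j\xi_j,\qquad u_1=1,\quad u_{j+1}=\lceil4CL'_j+2\rceil u_j.$$
A non-zero element of $\OO$ has absolute value at least $1$ at some place, so $\iota$ is injective. It preserves fixed linear relations because the coordinates do. Its image lies in $B(L)$ for some $L\asymp\prod L'_j$.
\end{proof}

\subsection{Equidistribution}
Let $U\subset K_\R$ be the set of elements whose absolute value lies in $[1,2]$ at every archimedean place. For $A\subset\OO$ and $0\ne\kappa\in\OO$ put
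$$V(A,\kappa)=\sum_{x\in\OO/\kappa\OO}\Big(|\{a\in A\mid a\equiv x\}|-\frac{|A|}{|\Nm\kappa|}\Big)^2.$$

\begin{defn}\label{def:even}
A set $A\subset\OO\cap B(L)$ is \emph{evenly distributed} if there are fixed $N_0,R_0,C$ such that, for every fixed $R\ge R_0$,
$$V(A,\kappa)\le C|\Nm\kappa|\qquad\text{for all }\kappa\in1+N_0\OO\text{ with }R\kappa/L\in U.$$
\end{defn}

The point is that $C$ does not depend on $R$, whereas a residue class contains about $R^d$ elements of $B(L)$.

\begin{lemma}\label{lem:even}
Let $\alpha_1,\dots,\alpha_r$ be fixed pairwise independent forms with coefficients in $\OO$. Let $A_i'\subset\OO\cap B(L)$, where $L^d\asymp n$ and $|A'_i|=w_in+o(n)$. Suppose that the lines $\alpha_i=a$, $a\in A_i'$, form an arrangement $\LL'$ with $b(\LL')\le n^2/4+o(n^2)$. Then $A'_1$ is evenly distributed.
\end{lemma}
\begin{proof}
Let $D\in\OO$ be the product of the determinants of the pairs $(\alpha_i,\alpha_j)$, and let $N_0$ be a multiple of $\Nm D$. Take $R$ and $\kappa$ as in Definition \ref{def:even}. Put $G=\OO/\kappa\OO$ and $T=n/|G|\asymp R^d$. Unless stated otherwise, constants in this proof are independent of $R$ and $\kappa$. For $i\ne j$ the map $(\alpha_i,\alpha_j):G^2\to G^2$ is bijective.

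For $g\in G^2$, let $\LL_g$ consist of the lines $\alpha_i=a$ of $\LL'$ with $a\equiv\alpha_i(g)$. Each intersection point $p$ of $\LL'$ lies in $\OO[1/D]^2$. All lines through $p$ belong to $\LL_g$, where $g$ is the reduction of $p$, and no other $\LL_{g'}$ contains two of them. Hence
$$b(\LL')=\sum_{g\in G^2}b(\LL_g).$$
Let $f_i(x)$ be the number of elements of $A_i'$ in the class $x\in G$, and put $f(g)=(f_i(\alpha_i(g)))_i$. Since $q$ has no square terms,
$$\sum_gq(f(g))=q(|A'_1|,\dots,|A'_r|)=n^2/4+o(n^2).$$
For fixed $R$ we have $n^2=O(|G|^2)$. So Lemma \ref{lem:polygon}(1) gives
\begin{equation}\label{eq:mean}
\frac1{|G|^2}\sum_{g\in G^2}E(f(g))\le r^2+1.
\end{equation}

Put $h_i=f_i/(w_iT)$. A residue class meets $B(L)$ in $O(R^d)$ points, so $h_i=O(1)$. The mean of $h_i$ is $1+o(1)$. Hence $\{h_i\ge1/2\}$ has density at least some $c_0>0$ in $G$, and $c_0$ does not depend on $N_0$. Let $Y_i=\{h_i\ge1/4\}$, and let $\rho_i\ge c_0$ be its density. We claim that $\rho_1,\rho_2,\rho_3>9/10$ if $N_0$ and $R_0$ are chosen suitably.

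Call $g$ \emph{exceptional} if $\alpha_i(g)\in Y_i$ for at least two $i$, but two of the numbers $h_l(\alpha_l(g))$ differ by at least $1/10$. By Lemma \ref{lem:polygon}(3) and \eqref{eq:mean}, the exceptional $g$ have density $O(T^{-2})$. If $1/4\le h_i(\alpha_i(g))<2/5$ and $h_j(\alpha_j(g))\ge1/2$ with $j\ne i$, then $g$ is exceptional. So $h_i\ge2/5$ on $Y_i$, apart from a set of density $O(T^{-2})$. It follows that, for $g$ outside a set of density $O(T^{-2})$, any two of the conditions
$$\alpha_1(g)\in Y_1,\qquad\alpha_2(g)\in Y_2,\qquad\alpha_3(g)\in Y_3$$
imply the third. The density of the $g$ satisfying all three is thus $\rho_i\rho_j+O(T^{-2})$ for each pair $i\ne j$ in $\{1,2,3\}$. In particular $\rho_1,\rho_2,\rho_3$ agree up to $O(T^{-2})$. Computing the same density by Fourier analysis on $G$ and applying Parseval's identity, we obtain
\begin{equation}\label{eq:fourier}
\rho_1^2\le\rho_1^3+\rho_1(1-\rho_1)\max_{\chi\ne1}|\widehat{1_{Y_1}}(\chi)|+O(T^{-1}).
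\end{equation}
Choose $N_0$ divisible by all primes up to $4/c_0$. Then every character $\chi\ne1$ of $G$ has order greater than $4/c_0$. So, for any arc of length $\pi c_0/2$ on the unit circle, $\chi$ takes values in that arc on a set of density at most $c_0/2$. Hence $|\widehat{1_{Y_1}}(\chi)|\le(1-\delta)\rho_1$, where $\delta>0$ depends only on $c_0$. Now \eqref{eq:fourier} gives $1-\rho_1=O(T^{-1})$, which proves the claim.

Use $(x,y)=(\alpha_1(g),\alpha_2(g))$ as coordinates on $G^2$. For every $x$, more than $4/5$ of all $y$ satisfy $y\in Y_2$ and $\alpha_3(g)\in Y_3$. For these $y$, Lemma \ref{lem:polygon}(3) gives
$$(f_1(x)/w_1-f_2(y)/w_2)^2=O(E(f(g))).$$
Any two elements $x,x'$ have more than $3/5$ of all $y$ in common in this sense. By \eqref{eq:mean}, the mean of $(f_1(x)-f_1(x'))^2$ over $G^2$ is therefore $O(1)$. This mean equals $2V(A_1',\kappa)/|G|$.
\end{proof}

\subsection{Irregularity}

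\begin{lemma}\label{lem:roth}
Suppose that $L\to\infty$ and that $A\subset\OO\cap B(L)$ is evenly distributed, with $|A|\asymp L^d$. Then $d=1$.
\end{lemma}
\begin{proof}
\emph{Step 1: passing to a limit.} Let $\widehat\OO$ be the profinite completion of $\OO$, and put $J=K_\R\times\widehat\OO$. Normalize Haar measure so that $\OO$ has covolume one in $K_\R$ and $\widehat\OO$ has volume one. The measures $L^{-d}\sum_{a\in A}\delta_{(a/L,\,a)}$ converge weakly to a measure on $J$ with a compactly supported density $\varphi$. We have $0\le\varphi\le1$ and $\int\varphi>0$. Let $\Psi(z)=\int\varphi(z+z')\varphi(z')\,dz'$.

Fix $R\ge R_0$. We have
$$V(A,\kappa)=|A|+\sum_{0\ne j\in\OO}|A\cap(A+j\kappa)|-\frac{|A|^2}{|\Nm\kappa|},$$
and only a fixed finite set of $j$ contributes. Divide by $L^d$ and average over the $\kappa$ in Definition \ref{def:even}. The points $(\kappa/L,\kappa)$ equidistribute in $\Sigma=R^{-1}U\times(1+N_0\widehat\OO)$. Multiplication by $j\ne0$ maps $\Sigma$ to a set $j\Sigma$ with null boundary, and preserves measure. Weak convergence, applied to pairs of elements of $A$, therefore shows that the average of $L^{-d}|A\cap(A+j\kappa)|$ tends to the average of $\Psi(jz)$ over $z\in\Sigma$. Since $\Psi(0)=\int\varphi^2$, we get
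\begin{equation}\label{eq:limit}
\int\varphi(1-\varphi)+\frac1{\operatorname{vol}\Sigma}\int_\Sigma\Big(\sum_{j\in\OO}\Psi(jz)-\frac{(\int\varphi)^2}{|\Nm y|}\Big)dz=O(R^{-d}),
\end{equation}
where $z=(y,u)\in K_\R\times\widehat\OO$. The implied constant is independent of $R$.

The group $\OO z$ is a lattice in $J$ of covolume $|\Nm y|$. By Parseval's identity on $J/\OO z$, the expression in brackets is
\begin{equation}\label{eq:parseval}
|\Nm y|^{-1}\sum|\widehat\varphi(\chi)|^2,
\end{equation}
summed over the non-trivial characters $\chi$ of $J$ which are trivial on $\OO z$. So both terms in \eqref{eq:limit} are non-negative. Letting $R\to\infty$, we see that $\varphi$ is the indicator function of a bounded set $Y\subset J$ of positive measure.

\emph{Step 2: a tail bound.} Write the characters of $J$ as pairs $(\eta,\beta)$. Here $\eta\in K_\R$ stands for $y\mapsto\exp(2\pi i\Tr(\eta y))$, and $\beta$ is a character of $\widehat\OO$. Let
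$$d\sigma=\sum_\beta|\widehat\varphi(\eta,\beta)|^2\,d\eta,$$
a finite measure on $K_\R$. We claim that
\begin{equation}\label{eq:tail}
\sigma\{|\Nm\eta|\ge T\}=O(1/T)\qquad\text{for all }T>0.
\end{equation}

The character $(\eta,\beta)$ is trivial on $\OO z$ if and only if $\eta y$ lies in a certain coset $\Xi$ of the trace dual $\OO^\vee$, and $\Xi$ depends only on $\beta$ and $u$. For $\xi\in\Xi\cap K_\R^\times$ substitute $\eta=\xi/y$, using the invariance of $dy/|\Nm y|$. We find that the average of \eqref{eq:parseval} over $y\in R^{-1}U$ is at least
$$\frac1{\operatorname{vol}U}\sum_\beta\int|\widehat\varphi(\eta,\beta)|^2\,\frac{|\Xi\cap\zeta U|}{|\Nm\zeta|}\,d\eta,\qquad\zeta=\eta/R.$$
By Dirichlet's unit theorem there is a unit $\epsilon\in\OO^\times$ such that $\epsilon\zeta U$ contains a ball of radius $\asymp|\Nm\zeta|^{1/d}$. Also $\epsilon\Xi$ is again a coset of $\OO^\vee$. So there are $c,C_1>0$, depending only on $K$, such that $|\Xi\cap\zeta U|\ge c|\Nm\zeta|$ whenever $|\Nm\zeta|\ge C_1$. Thus \eqref{eq:limit} gives $\sigma\{|\Nm\eta|\ge C_1R^d\}=O(R^{-d})$ for $R\ge R_0$. As $\sigma$ is finite, \eqref{eq:tail} follows.

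\emph{Step 3: mixed differences.} Suppose that $d\ge2$. Let $\eta_1,\dots,\eta_d$ be the coordinates on $K_\R$ given by the real places and by the real and imaginary parts at the complex places. Then $|\eta_1\cdots\eta_d|\le|\Nm\eta|$. Choose $b_i\in K_\R$ with $\Tr(\eta b_i)=\eta_i$. For $t_1,\dots,t_d\in(0,1]$, let $\Delta$ be the product of the $d$ difference operators with steps $t_ib_i$, and let $\Lambda=\bigoplus\Z t_ib_i\subset J$.

The function $\Delta\varphi$ takes integer values. The group ring of $\Lambda$ is a domain, so $\Delta\varphi$ is not identically zero on any coset of $\Lambda$ that meets $Y$. Each coset meets $Y$ in $O(1/(t_1\cdots t_d))$ points. Hence $\int|\Delta\varphi|^2$ is at least a constant times $t_1\cdots t_d$. By Plancherel's theorem there is $c>0$ with
\begin{equation}\label{eq:corner}
c\,t_1\cdots t_d\le\int\prod_{i=1}^d\min(1,t_i|\eta_i|)^2\,d\sigma.
\end{equation}

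Let $0<\tau<1$. Take $t_1=t$, $t_2=\tau/t$ and $t_i=1$ for $i\ge3$, and integrate \eqref{eq:corner} over $\tau\le t\le1$ against $dt/t$. The left side gives $c\tau\log(1/\tau)$. For the right side put $s=\tau|\eta_1\eta_2|$. Then
$$\int_0^\infty\min(1,t|\eta_1|)^2\min(1,\tau|\eta_2|/t)^2\,\frac{dt}t=\begin{cases}s^2(1+\log(1/s))&\text{if }s\le1,\\1+\log s&\text{if }s\ge1.\end{cases}$$
This is $O(\gamma(s))$, where $\gamma(s)=\min(s^{3/2},s^{1/2})$. Put $\theta=\prod_{i\ge3}\min(1,|\eta_i|)\le1$. Then $\theta^2\gamma(s)\le\gamma(\theta s)\le\gamma(\tau|\Nm\eta|)$. By \eqref{eq:tail},
$$\int\gamma(\tau|\Nm\eta|)\,d\sigma=\int_0^\infty\gamma'(s)\,\sigma\{|\Nm\eta|\ge s/\tau\}\,ds=O\Big(\tau\int_0^\infty\frac{\gamma'(s)}s\,ds\Big)=O(\tau).$$
So $\log(1/\tau)=O(1)$ as $\tau\to0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Rescale the forms, and with them the sets $A_i$ and $P_i$, so that $\alpha_l=\alpha_1+\lambda_l\alpha_2$ for $l\ge3$, with $\lambda_3=1$. Use $\alpha_1,\alpha_2$ as coordinates. By Proposition \ref{prop:scale}, all $P_i$ are now equivalent to one scale $P$, and $\lambda_l\in F(P)$. Rescaling does not change $F(P_i)$.

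Suppose that $F(P)\ne\Q$. By Lemma \ref{lem:model}, $F(P)$ contains a number field $K\ne\Q$ which contains all the $\lambda_l$. Remove $o(n)$ lines so that $X=\bigcup A_i\prec P$, and put $A_i'=\iota(A_i)$. Concurrence of three lines is a fixed $K$-linear relation between their parameters, so $\iota$ preserves it. By the second formula in \eqref{eq:b} and by \eqref{eq:free}, the new arrangement $\LL'$ satisfies $b(\LL')\le n^2/4+o(n^2)$.

After multiplying the forms and the sets $A'_i$ by a fixed integer, we may apply Lemma \ref{lem:even}. So $A_1'$ is evenly distributed, which contradicts Lemma \ref{lem:roth}.
\end{proof}

\subsection{Conclusion}\label{sect:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $r$ and $\varepsilon$. For each $N$ choose a counterexample $(\A,m)$ and a free extension $\B$, given by sets $A_H$. We regard $N$ as the index and put $n=|m|$. We may assume that the labelled intersection lattice of $\A$ is fixed.

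Let $X$ be a flat of rank two with $|\A_X|\ge3$. Then $|m_X|\asymp n$, and Propositions \ref{prop:scale} and \ref{prop:rational} apply to the corresponding arrangement of lines. They attach a scale $P_H$ to each $H\in\A_X$. Since $O(1)$ translates of $P_H$ cover all but $o(n)$ elements of $A_H$, its equivalence class does not depend on $X$, by Lemma \ref{lem:scales}(1).

Join two hyperplanes of $\A$ if they belong to such an $\A_X$. Within a connected component of this graph the $P_H$ are equivalent to dilates of one another. So we can rescale the forms $\alpha_H$ to make the $P_H$ equivalent within each component. Now let $\alpha_{H''}=\mu\alpha_H+\nu\alpha_{H'}$ be a relation between three distinct hyperplanes. Then $\mu P_H\sim P_H\sim\nu P_H$, so $\mu$ and $\nu$ are fixed rational numbers.

These relations span all linear relations among the $\alpha_H$. Indeed, any such relation lifts to a relation among the forms defining $\B$, because $z$ is one of these forms. As $\B$ is free, the lift is a sum of three-term relations, by Yuzvinsky's theorem \cite{Yu}. On setting $z=0$, each of them becomes either trivial or a three-term relation among the $\alpha_H$.

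Thus the space of relations is a fixed rational subspace of $\C^r$. As $\A$ is essential, this subspace determines $\A$ up to linear isomorphism. So $\A$ is isomorphic to one fixed arrangement over $\Q$ for infinitely many $N$. This contradicts the choice of the counterexamples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflection}]
The implication (1)$\Rightarrow$(2) is Yoshinaga's theorem \cite{Y04}: the extended Shi arrangements give the even $k$, and the extended Catalan arrangements give the odd $k$. Clearly (2) implies (3).

Assume (3). By Theorem \ref{thm:main} there is a $\Q$-form $V_\Q$ of $V$ in which all reflecting hyperplanes are rational. Such a form is unique up to a complex scalar. For if the $\alpha_H$ are rational for one form and the $c_H\alpha_H$ for another, then $c_H/c_{H'}\in\Q$ whenever $H$ and $H'$ lie in a common circuit, and the matroid of $\A(W)$ is connected.

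So each reflection $s\in W$ satisfies $s(V_\Q)=cV_\Q$ for some $c\in\C^\times$. Its fixed hyperplane contains a non-zero vector of $V_\Q$, whence $c\in\Q$. Thus $W$ preserves $V_\Q$, and it is a Weyl group.
\end{proof}

\section{The types $H_3$ and $H_4$}\label{sect:H}

For $H_3$ the flats of type $A_2$ determine the shape of the sets $A_H$ exactly, so no asymptotic argument is needed.

\begin{lemma}\label{lem:A2}
Let $\alpha+\beta+\gamma=0$ be pairwise independent forms on $\C^2$, and let $A,B,C\subset\C$ have $k\ge2$ elements each. Suppose that the lines $\alpha=a$, $\beta=b$, $\gamma=c$, with $a\in A$, $b\in B$, $c\in C$, form a free arrangement. Then $A,B,C$ are arithmetic progressions with the same difference, and $0\in A+B+C$.
\end{lemma}
\begin{proof}
Let $T$ be the number of solutions of $a+b+c=0$. The invariant \eqref{eq:b} equals $3k^2-T$, so $T\ge3k^2/4$ by \eqref{eq:free}. Let $t=\lfloor k/2\rfloor$, and let $\varrho(x)$ count the representations $x=a+b$. Pollard's inequality \cite{Po} states that $\sum_x\min(\varrho(x),t)\ge t(2k-t)$. Hence
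$$T\le tk+\sum_x(\varrho(x)-t)_+\le tk+(k-t)^2=\lceil3k^2/4\rceil,$$
and Pollard's inequality is an equality. For $t=1$ this says that $|A+B|=2k-1$, and it is classical that $A$ and $B$ are then progressions with the same difference. For $2\le t\le k-2$ the same conclusion holds by \cite{NOOS}. The results of \cite{Po} and \cite{NOOS} concern $\Z/p\Z$. They apply here because a finite subset of $\C$ is Freiman isomorphic to a subset of $\Z/p\Z$ for all large primes $p$. By symmetry, $C$ is a progression with the same difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The arrangement of type $H_3$ is a localization of that of type $H_4$, so it suffices to treat $H_3$. Take the roots of unit length as linear forms. Suppose that sets $A_\alpha$ of size $k$, with $A_{-\alpha}=-A_\alpha$, define a free extension.

There are ten flats of type $A_2$, and each of the fifteen mirrors contains two of them. The resulting graph is the Petersen graph, which is connected. By Lemma \ref{lem:A2} we may rescale so that every $A_\alpha$ is a progression with difference $1$.

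Fix a flat of type $I_2(5)$, and let $e_i$, $i\in\Z/5\Z$, be roots spaced at equal angles in its plane. With $\tau=(1+\sqrt5)/2$ we have
$$\sum_ie_i=0,\qquad e_{i-1}+e_{i+1}=\tau^{-1}e_i,\qquad e_{i-2}+e_{i+2}=-\tau e_i.$$
The last two relations account for all ten triples of directions; we say that these two triples have \emph{axis} $i$. Let $\LL$ be the corresponding free arrangement of $5k$ lines. Then $b(\LL)=10k^2-\Gamma$, where $\Gamma=\sum_p\binom{\mult(p)-1}2$. So \eqref{eq:free} gives
\begin{equation}\label{eq:pent}
15k^2/4\le\Gamma\le\sum_p\binom{\mult(p)}3.
\end{equation}
Since $\tau$ is irrational, the triple points of a triple with axis $i$ all lie on one line of direction $i$, and there are at most $k$ of them. So $15k^2/4\le10k$, which forces $k=2$ and $\Gamma\ge15$.

Let $k=2$, and choose $z_i\in A_{e_i}$. We claim that $s=\sum z_i$ is rational. The ten relations $\alpha+\beta+\gamma=0$ among the fifteen positive roots have rank at least $9$, since they form a signed incidence matrix of a connected graph. The roots span a $\Q$-vector space of dimension $6$. So these ten relations span all $\Q$-linear relations, including $\sum e_i=0$. For each of them $A_\alpha+A_\beta+A_\gamma\subset\Z$ by Lemma \ref{lem:A2}, and the claim follows.

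Put $u_i=z_{i-1}+z_{i+1}-\tau^{-1}z_i$ and $v_i=z_{i-2}+z_{i+2}+\tau z_i$. A direct computation gives
\begin{equation}\label{eq:uv}
u_i+v_i=s,\qquad u_{i-1}+u_{i+1}+\tau u_i=s.
\end{equation}
If one of the two triples with axis $i$ has a triple point on the line $e_i=z_i$, then $u_i\in\Z$ or $v_i\in\Z$, respectively. In either case $u_i\in\Q$. The condition $u_i\in\Q$ depends only on the choice of $z_i$, and holds for at most one $z_i\in A_{e_i}$. We make that choice whenever it exists.

By \eqref{eq:pent}, at least eight of the ten triples have a triple point. So some axis has two such triples, and $s\in\Z$. Moreover at least four axes have one, say the axes $1,2,3,4$, so that $u_1,\dots,u_4\in\Z$. Now \eqref{eq:uv} and the irrationality of $\tau$ give $u_2=u_3=0$. Hence the four lines $e_i=z_i$, $1\le i\le4$, are concurrent. Move their common point to the origin. This does not change $s$, so $z_0=s\in\Z$, and all ten lines of $\LL$ have integer parameters.

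A triple point of a triple with axis $i$ must now lie on $e_i=0$, and its other two parameters must be opposite. So each triple has at most one triple point other than the origin. If $0\notin A_{e_0}$, then the origin contributes $3$ to $\Gamma$ and the triples with axis $0$ contribute nothing, so $\Gamma\le3+8$. If $0\in A_{e_0}$, write $A_{e_i}=\{0,\epsilon_i\}$ with $\epsilon_i=\pm1$. The origin contributes $6$. A triple has a further point only if its two directions other than the axis have opposite signs, and at most six pairs do. So $\Gamma\le6+6$. Both cases contradict $\Gamma\ge15$.
\end{proof}

\section{Open problems}\label{sect:problems}

The rational arrangements that occur in Theorem \ref{thm:reflection} come from root systems. Theorem \ref{thm:main} gives no such description in general.

\begin{problem}
Suppose that $\A$ has infinitely many extendable $\varepsilon$-balanced multiplicities for some $\varepsilon>0$. Is $\A$ a crystallographic arrangement in the sense of Cuntz \cite{Cu}?
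\end{problem}

For each non-crystallographic dihedral group, Theorem \ref{thm:reflection} leaves finitely many constant multiplicities undecided. The pentagon shows that some of these are extendable.

\begin{problem}
Find an explicit value for $N$ in Theorem \ref{thm:main}, and determine all pairs $(h,k)$ such that $(\A(I_2(h)),k)$ is extendable.
\end{problem}

\end{document}
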